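# Complete integral tests for dynamical random walks with finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a dynamical random walk, let Λ be the set of times at which the walk exceeds a given envelope infinitely often. Khoshnevisan, Levin and Méndez-Hernández found the integral test for Λ = ∅ when the increments are Gaussian. We find this test for every centred increment law with finite variance. We also find the opposite test, for Λ = [0,1], the Hausdorff measures of Λ, and the dimension of its complement. Finally, we replace their two-sided tail bound by an exact asymptotic formula, valid under Cramér's condition.

## 1. Introduction

Let $X$ have mean 0 and variance 1. Let $X_1(\cdot),X_2(\cdot),\dots$ be independent processes. Each starts from a copy of $X$ and is replaced by a fresh copy at the rings of its own rate-one Poisson clock. Put $S_n(t)=\sum_{i\le n}X_i(t)$. For nondecreasing $H:[1,\infty)\to(0,\infty)$, let
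$$\Lambda_H=\{t\in[0,1]:\ S_n(t)>H(n)\sqrt n\text{ for infinitely many }n\}.$$
Write $\varphi,\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Put $L_2x=\log\log(x\vee e^e)$, $L_3=\log L_2$ and $\|f\|=\sup_{[0,1]}|f|$. The Ornstein–Uhlenbeck (OU) process in Wiener space is the continuous centred Gaussian field $U$ with $EU_x(t)U_y(s)=(x\wedge y)e^{-|t-s|}$.

### Previous results

Benjamini, Häggström, Peres and Steif [1] proved that the law of the iterated logarithm holds at all times simultaneously. For Gaussian $X$, Khoshnevisan, Levin and Méndez-Hernández [8] proved three results:

- $\Lambda_H=\emptyset$ a.s. if and only if $\int_1^\infty H^4\bar\Phi(H)\,dx/x<\infty$.
- $P(\sup_{[0,1]}S_n\ge z\sqrt n)$ lies between $\frac19+o(1)$ and $2+o(1)$ times $z^2\bar\Phi(z)$, if $z\to\infty$ and $z=o(\sqrt{n/\log n})$.
- The rescaled walk converges weakly to $U$.

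Upper functions for $U$ itself had been studied by Mountford [11]. The sequel [9] extends weak convergence to all laws with finite variance. For Gaussian $X$ it also computes $\dim_{\mathcal H}\Lambda_H$, characterises the compact sets that $\Lambda_H$ hits, and gives tail bounds up to constants over general time sets.

At a single time, the integral test under finite variance is due to Feller [7] and Einmahl [6]; see also Dierickx and Einmahl [5]. I know of no dynamical integral test for any non-Gaussian law, and of no test for $\Lambda_H=[0,1]$ for any law.

### New results

Put
$$\sigma^2(x)=E\min(X^2,x),\qquad h(u)=\frac{H(e^u)}{\sigma(e^u)},\qquad \mu(y)=\tfrac12y\varphi(y).$$
Let $\nu_H$ be the image under $h$ of the measure $\mu(h(u))\,du$ on $[0,\infty)$. Thus $\int f\,d\nu_H=\int_0^\infty f(h(u))\mu(h(u))\,du$.

A *gauge* is a continuous nondecreasing $g:(0,\infty)\to(0,\infty)$ such that $g(0+)=0$ and $g(r)/r\uparrow\infty$ as $r\downarrow0$. For a measure $\nu$ on $(0,\infty)$, define
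$$J=\int y^2\,d\nu,\qquad J_g=\int y^2g(y^{-2})\,d\nu,\qquad G(r)=\int(1-ry)_+\,d\nu,$$
$$K=\int_0^1re^{G(r)}\,dr,\qquad \gamma=\limsup_{r\downarrow0}\frac{G(r)}{2\log(1/r)}.$$

**Theorem 1.** *Assume only that $EX=0$ and $EX^2=1$. Fix $H$ and a gauge $g$, and take $\nu=\nu_H$. The following hold almost surely.*

*(a) If $J<\infty$, then $\Lambda_H=\emptyset$. If $J=\infty$, then $\Lambda_H$ contains a dense $G_\delta$ subset of $[0,1]$.*

*(b) If $K=\infty$, then $\Lambda_H=[0,1]$. If $K<\infty$, then $[0,1]\setminus\Lambda_H$ is nonempty and has Hausdorff dimension $1-\gamma$.*

*(c) The Hausdorff measure $\mathcal H^g(\Lambda_H)$ is $0$ if $J_g<\infty$, and is $\infty$ if $J_g=\infty$.*

Suppose $1-\sigma^2(x)=O(1/L_2x)$, which holds for instance if $EX^2L_2|X|<\infty$. Then (a) is exactly the test of [8]. Indeed, the two integrands are comparable where $H\le2\sqrt{L_2}$, and both integrals converge over the remaining set.

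In general $\sigma$ cannot be omitted. If $1-\sigma^2\sim L_3/L_2$ and $H^2=2L_2+4L_3$, then $J<\infty$ although the integral of [8] diverges.

To my knowledge, parts (b) and (c) are new even for Gaussian $X$. Part (b) is an analogue of Shepp's covering criterion [13]. It shows that there are exceptional times at which the walk is unusually *slow*, and it identifies the slowest rate.

**Corollary 2.** *Let*
$$R(t)=\limsup_{n\to\infty}\Big(\frac{(S_n(t))_+^2}{n\sigma^2(n)}-2L_2n-3L_3n\Big).$$
*Almost surely, $\min_{t\in[0,1]}R(t)=-\log(4\pi)$, and*
$$\dim_{\mathcal H}\{t:R(t)\le b\}=1-\frac{e^{-b/2}}{\sqrt{4\pi}}\qquad\text{for all }b\ge-\log(4\pi).$$

In contrast, the classical test gives $R(t)=+\infty$ a.s. for each fixed $t$.

The next two theorems strengthen the other two results of [8].

**Theorem 3.** *There is an absolute constant $\varepsilon>0$ with the following property. If $EX=0$ and $EX^2=1$, one can construct $S$ and $U$ on one probability space so that $n^{-1/2}\max_{m\le n}\|S_m-U_m\|\to0$ in probability and, almost surely for all large $n$,*
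$$\Big|\frac{S_n(t)}{\sigma(n)}-U_n(t)\Big|\le\frac{\sqrt n}{(\log n)^{\varepsilon}}$$
*for every $t\in[0,1]$ with $|S_n(t)|\vee|U_n(t)|\ge\sqrt{nL_2n}$.*

**Theorem 4.** *Suppose also that $Ee^{a|X|}<\infty$ for some $a>0$. If $z=z_n\to\infty$ and $z=o(\sqrt n)$, then*
$$P\Big(\sup_{t\in[0,1]}S_n(t)\ge z\sqrt n\Big)\sim z^2\,P\big(S_n(0)\ge z\sqrt n\big).$$

### Tools and credits

Approximating only where the sums are large is an idea from [5, 6], based on Feller's double truncation. The test functions in §4 follow the volume method for bounding capacities (compare Sturm [14]). The second-moment argument there is the usual one in random covering. Section 6 follows Pickands' double-sum method [12].

Besides textbook facts, we use two results.

**Zaitsev's coupling inequality** ([15], as stated in [3, (1.1)]). A sum of independent centred vectors in $\mathbb R^N$, each of norm at most $B$, can be coupled with a centred Gaussian vector of the same covariance so that their distance exceeds a given $\delta>0$ with probability at most $CN^2\exp(-c\delta/(N^2B))$. The constants are absolute.

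**Mass transference principle** (Beresnevich and Velani [2]). Let $g$ be a gauge, and let $[x_i-r_i,x_i+r_i]\subset[0,1]$ with $r_i\to0$. Suppose almost every point of $[0,1]$ lies in infinitely many of the intervals $[x_i-g(r_i),x_i+g(r_i)]$. Then $\mathcal H^g(\limsup_i[x_i-r_i,x_i+r_i])=\infty$.

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Proof of Theorem 3

**Lemma 5.** *Let $Y_i(t)=f_i(X_i(t))$, $i\le N$, be centred, with variance at most 1 and $|f_i|\le b$. Put $\Sigma_m=\sum_{i\le m}Y_i$. For $x>0$ and $0<\delta\le1$, with absolute constants,*
$$P\big(\max_{m\le N}\|\Sigma_m\|>x\big)\le Ce^{-cx^2/(N+bx)},\tag{1}$$
$$P\big(\max_{m\le N}\sup_{t\le\delta}|e^t\Sigma_m(t)-\Sigma_m(0)|>x\big)\le Ce^{-cx^2/(N\delta+bx)}.\tag{2}$$
*The same bounds hold with $b=0$ for $\Sigma_m=U_m$, with $m$ ranging over the real interval $[0,N]$.*

*Proof.* Each $e^tY_i(t)$ is a martingale. Hence $\max_m\exp(\lambda e^t\Sigma_m(t)/2)$ is a submartingale in $t$ for every real $\lambda$. Doob's $L^2$ inequality, first in $t$ and then in $m$, gives
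$$E\sup_{t\le1}\max_m e^{\lambda e^t\Sigma_m(t)}\le16\,Ee^{\lambda e\Sigma_N(1)}.$$
Bernstein's bound on the moment generating function now gives (1). The proof of (2) is the same, since $e^\delta Y_i(\delta)-Y_i(0)$ is bounded by $4b$ and has variance at most $e^{2\delta}-1$. For $U$, use the Gaussian moment generating function. ∎

By Borel–Cantelli, almost surely
$$\max_{m\le n}\|U_m\|=O(\sqrt{nL_2n}),\qquad \sup_{|x-n|\le1}\|U_x-U_n\|=O(\sqrt{\log n}).\tag{3}$$

**Truncation.** Put $\chi(\tau)=E[|X|;|X|>\tau]$ and
$$X_i^\tau(t)=X_i(t)1_{\{|X_i(t)|\le\tau\}}-E[X;|X|\le\tau].$$
The process $X_i$ uses on average two copies of $X$ during $[0,1]$, so $E\|X_i-X_i^\tau\|\le3\chi(\tau)$.

Let $\alpha>0$ be an absolute constant, chosen in Step 2, and put
$$\tau_k=2^{k/2}k^{-\alpha},\qquad \tau_k'=2^{k/2}(\log k)^{-1/2}.$$
Both sequences eventually grow geometrically. Since $EX^2<\infty$, Fubini's theorem gives
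$$\sum_k\tau_k\chi(\tau_k)<\infty,\qquad\sum_k\tau'_k\chi(\tau'_k)<\infty.\tag{4}$$

Let $v_k^2=\operatorname{Var}X_1^{\tau_k}(0)$, so that $v_k\to1$. Choose $k_0\ge2$ with $v_k\ge\frac12$ for all $k\ge k_0$. Put $\mathcal D_k=\{2^k+1,\dots,2^{k+1}\}$. Let $T_n$ and $S_n'$ be the partial sums whose $i$th terms, for $i\in\mathcal D_k$ and $k\ge k_0$, are $X_i^{\tau_k}/v_k$ and $X_i^{\tau_k'}$ respectively. Earlier terms are set to zero. By (4) and Kronecker's lemma,
$$\|S_n-S_n'\|=o(\sqrt{nL_2n})\quad\text{a.s.}\tag{5}$$

**Step 1: coupling $T$ with $U$.** Fix a large $k$, and let $d$ be a power of 2 with $d\asymp k^{\alpha/10}$. Consider
$$\Delta_m(t)=2^{-k/2}\big(T_{2^k+m}(t)-T_{2^k}(t)\big),\qquad 0\le m\le2^k,$$
and the same expression $\Delta^U$ formed from $U$. They have the same covariance.

The values of $\Delta$ at $m=j2^k/d$ and $t=l/d$, for $1\le j\le d$ and $0\le l\le d$, form a vector of dimension $d(d+1)$. It is a sum of independent centred vectors of norm at most $Cdk^{-\alpha}$. By Zaitsev's inequality we can couple it with the corresponding vector of $\Delta^U$ to within $1/d$, except with probability $Cd^4e^{-ck^\alpha/d^6}$. Extend this coupling, by regular conditional distributions, to $(X_i)_{i\in\mathcal D_k}$ and $(U_x-U_{2^k})_{2^k\le x\le2^{k+1}}$. Do this independently for different $k$.

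Let $(m_0,t_0)$ be the grid point just below $(m,t)$. By Lemma 5 and stationarity, except with probability $Cde^{-c\sqrt d}$, we have for all $(m,t)$
$$|\Delta_m(t)-\Delta_{m_0}(t)|\le d^{-1/4},\qquad |e^{t-t_0}\Delta_{m_0}(t)-\Delta_{m_0}(t_0)|\le d^{-1/4},\qquad \|\Delta_{m_0}\|\le d^{3/4}.$$
These imply $|\Delta_m(t)-\Delta_{m_0}(t_0)|\le4d^{-1/4}$. The same holds for $\Delta^U$. All the exceptional probabilities are summable in $k$. Summing the errors over the dyadic blocks gives
$$\|T_n-U_n\|=O\big(\sqrt n(\log n)^{-\alpha/40}\big)\quad\text{a.s.}\tag{6}$$

The variances of the terms of $S_n-T_n$ tend to zero. Doob's inequality, applied twice as in Lemma 5, gives $E\max_{m\le n}\|S_m-T_m\|^2=o(n)$. This proves the assertion in probability.

**Step 2: large values.** Let
$$F_k=\Big\{\max_{n\le2^{k+1}}\big(\|S'_n\|\vee\|T_n\|\big)>\tfrac12\sqrt{2^k\log k}\Big\}.$$
Define $F_k^{(i)}$ in the same way, but with the $i$th terms deleted and $\frac12$ replaced by $\frac14$. For large $k$ all terms involved are bounded by $4\tau_k'$. Hence $F_k\subset F_k^{(i)}$, and (1) gives $P(F_k^{(i)})\le Ck^{-\beta}$. Here $\beta>0$ is absolute and does not depend on $\alpha$. Choose $\alpha=\beta/2$.

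With all sums over $k_0\le j\le k$, put
$$b_j=2^{j/2}\chi(\tau_j),\qquad B_k=\sum_j2^{(j-k)/2}b_j,\qquad Q_k=2^{-k/2}\sum_j\sum_{i\in\mathcal D_j}\|X_i-X_i^{\tau_j}\|.$$
Then $EQ_k\le3B_k$, and $\sum_kk^{-\alpha}B_k<\infty$ by (4). Since $F_k^{(i)}$ is independent of $X_i(\cdot)$,
$$E[(Q_k+B_k)1_{F_k}]\le Ck^{-2\alpha}B_k.$$
Multiplying by $k^\alpha$ and summing, we obtain
$$(Q_k+B_k)1_{F_k}=o(k^{-\alpha})\quad\text{a.s.}\tag{7}$$

Next,
$$0\le\sigma^2(2^j)-v_j^2=E[X^2\wedge2^j;|X|>\tau_j]+(E[X;|X|>\tau_j])^2\le2b_j,$$
and $\sigma^2(2^{j+1})-\sigma^2(2^j)\le2^jP(X^2>2^j)\le b_j$. So $|\sigma(n)-v_j|\le3\sum_{l=j}^kb_l$ for $n\in\mathcal D_k$ and $k_0\le j\le k$. For such $n$, (3) and (6) give
$$\begin{aligned}\|S_n-\sigma(n)T_n\|&\le O(1)+2^{k/2}Q_k+\sum_j|v_j-\sigma(n)|\,\|T_{2^{j+1}\wedge n}-T_{2^j}\|\\&\le O(1)+O\big(\sqrt{2^k\log k}\big)(Q_k+B_k).\end{aligned}$$

By (5) and (6), almost surely for large $k$, the event $F_k$ occurs whenever $\|S_n\|\vee\|U_n\|\ge\sqrt{nL_2n}$ for some $n\in\mathcal D_k$. Theorem 3 follows from (6), (7) and the last display, with $\varepsilon=\alpha/50$. ∎

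## 3. Estimates for one Gaussian block

The field $Z(t,u)=e^{-u/2}U_{e^u}(t)$ is stationary, with covariance $e^{-|t-t'|-|u-u'|/2}$. In this section $y$ is large, $y^3\le\ell\le y^{11}$, and
$$M(t)=\max_{0\le u\le\ell}Z(t,u),\qquad m=\ell\mu(y).$$
All constants are absolute.

**Lemma 6.** *Uniformly for $|v-y|\le1$, we have $P(M(0)>v)=\ell\mu(v)(1+O(y^{-2}))$. Consequently,*
$$P(M(0)>y+w)\ge m(1-yw-C_0y^{-2})\qquad\text{for all }w\ge0.\tag{8}$$

*Proof.* The diffusion $Z(0,\cdot)$ has generator $\frac12(f''-xf')$. This generator maps $F(x)=\int_0^x2\Phi/\varphi$ to the constant 1. Elementary estimates give
$$F(v)\mu(v)=1+O(v^{-2}),\qquad\int_{-\infty}^v|F|\varphi=O(\log v).$$
Also $F'$ is bounded on $(-\infty,v]$.

Let $\tau$ be the hitting time of $[v,\infty)$. Dynkin's formula on $\{\tau>0\}$, together with stationarity, gives
$$F(v)P(0<\tau\le\ell)=E(\tau\wedge\ell)+O(\log v).$$
Moreover $P(\tau=0)=O(\mu(v))$. It follows first that $P(\tau\le\ell)=O(\ell\mu(v))=O(y^{-2})$, and then that $E(\tau\wedge\ell)=\ell(1+O(y^{-2}))$. As $M(0)$ has no atoms, this proves the first claim.

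For $w\le1/y$, (8) follows from $\mu(y+w)\ge\mu(y)e^{-yw-w^2/2}$. For $w>1/y$ it is trivial. ∎

**Lemma 7.** *For $0\le s\le1$,*
$$P(M(0)>y,\ M(s)>y)\le m\big(2\bar\Phi(y\sqrt s/2)+C/y\big).$$

*Proof.* By Slepian's inequality the left side is nonincreasing in $s$. At $s=1/y$ the right side is $O(m/y)$. So it suffices to treat $s\le1/y$.

Let $a,b\ge0$ satisfy $a^2=(1+e^{-s})/2$ and $b^2=(1-e^{-s})/2$. Then $s/4\le b^2\le s/2$. The pair $(Z(0,\cdot),Z(s,\cdot))$ has the law of $(aY+bY',aY-bY')$, where $Y,Y'$ are independent copies of $Z(0,\cdot)$. Evaluating at the maximiser of $Y$ gives
$$M(0)\vee M(s)\ge a\max Y+b|\xi|,$$
where $\xi$ is standard normal and independent of $Y$.

For $0\le w\le\sqrt y$, the number $v=(y-bw)/a$ satisfies $|v-y|\le1$ and $\varphi(v)\varphi(w)=\varphi(y)\varphi((w-by)/a)$. Also $by\le\sqrt{y/2}$ and $a=1-O(1/y)$. By Lemma 6,
$$P(M(0)\vee M(s)>y)\ge2m(1-C/y)\int_0^{\sqrt y}\varphi\Big(\frac{w-by}a\Big)dw\ge m\big(2\Phi(by)-C/y\big).$$
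Inclusion–exclusion and Lemma 6 finish the proof. ∎

**Lemma 8.** *Let $\mathbf M=(M_1,\dots,M_N)$ consist of independent processes of the form $M$, with arbitrary lengths. If $f$ is bounded and $C^1$ with bounded gradient, then*
$$E\sup_{0\le t\le T}f(\mathbf M(t))^2\le C\big(Ef(\mathbf M(0))^2+T\,E|\nabla f(\mathbf M(0))|^2\big),$$
*with $C$ independent of $N$.*

*Proof.* Let $\xi$ be a stationary standard OU process in $\mathbb R^d$, and let $\phi$ be smooth and bounded, with bounded derivatives. Apply Itô's formula to $\xi$ and to its time reversal. The drift terms cancel, giving the Lyons–Zheng decomposition [10]:
$$\phi(\xi_t)-\phi(\xi_0)=\tfrac12\mathcal N_t-\tfrac12(\hat{\mathcal N}_T-\hat{\mathcal N}_{T-t}).$$
Here $\mathcal N$ and $\hat{\mathcal N}$ are martingales with second moment $2TE|\nabla\phi(\xi_0)|^2$ at time $T$. Doob's inequality gives the claimed bound for $\phi(\xi_t)$. By mollification it holds for all bounded Lipschitz $\phi$.

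Now restrict each maximum defining $\mathbf M$ to finitely many values of $u$. Then $\mathbf M(t)=\Pi(\xi_t)$ in law, where each coordinate of $\Pi$ is a maximum of unit linear functionals of its own group of variables. Thus $|\nabla(f\circ\Pi)|\le|\nabla f|\circ\Pi$ almost everywhere. Apply the bound to $f\circ\Pi$, and let the finite sets increase to dense sets. ∎

Fix a smooth nonincreasing function $\psi$ that equals 1 on $(-\infty,\frac12]$ and 0 on $[1,\infty)$. Lemma 8 with $f(x)=\psi(y(y-x))$, followed by Lemma 6, gives
$$P\Big(\sup_{0\le t\le y^{-2}}M(t)>y\Big)\le CP(M(0)>y-1/y)\le Cm.\tag{9}$$

Call an interval $[iy^{-2},(i+1)y^{-2}]$, $i\in\mathbb Z$, a *cell*. Call it *full* if $M>y$ throughout it.

**Lemma 9.** *An interval $I\subset[0,1]$ with $|I|\ge2y^{-2}$ contains a full cell with probability at least $c|I|y^2m$.*

*Proof.* For each cell $i$ in $I$ and each integer $0\le j\le\ell y^2$, let $E_{ij}$ be the event that $Z(\cdot,jy^{-2})>y$ throughout the cell. There are at least $c|I|\ell y^4$ such events.

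An OU process has the form $e^{-t}(\xi+W(e^{2t}-1))$, where $\xi$ is standard normal and $W$ is an independent Brownian motion. Requiring $\xi>y+3/y$ and $\min_{[0,3y^{-2}]}W>-1/y$ shows that $P(E_{ij})\ge c\bar\Phi(y)$.

Let $\varrho=\exp(-(|i-i'|+|j-j'|/2)/y^2)$. Considering the sum of the values at the two left endpoints gives
$$P(E_{ij}\cap E_{i'j'})\le\bar\Phi\big(y\sqrt{2/(1+\varrho)}\big)\le\bar\Phi(y)e^{-y^2(1-\varrho)/4}.$$
We have $y^2(1-\varrho)\ge c\min(|i-i'|+|j-j'|,y^2)$, and the number of indices is polynomial in $y$. So the sum of these probabilities over $(i',j')$ is at most $C\bar\Phi(y)$. The second-moment inequality gives $P(\bigcup E_{ij})\ge c|I|\ell y^4\bar\Phi(y)\ge c|I|y^2m$. ∎

## 4. Independent blocks

We first note that, for a measure $\nu$ supported away from 0,
$$\int y^{-1}d\nu=\infty\quad\Longrightarrow\quad J=J_g=K=\infty.\tag{10}$$
This is clear for $J$ and $J_g$. If $K<\infty$, monotonicity of $G$ gives $r^2e^{G(r)}\le2K$. Then $\int_0^1G<\infty$, and $\int_0^1G$ is comparable to $\int y^{-1}d\nu$.

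**Proposition 10.** *Let $y_k\to\infty$ and $y_k^3\le\ell_k\le y_k^{11}$. Let $M_k$ be independent processes as in §3, with lengths $\ell_k$, and put $m_k=\ell_k\mu(y_k)$. Then*
$$\Lambda=\{t\in[0,1]:M_k(t)>y_k\text{ infinitely often}\}$$
*satisfies (a)–(c) of Theorem 1 with $\nu=\sum_km_k\delta_{y_k}$.*

### Parts (a) and (c)

If $J<\infty$, then (9) and Borel–Cantelli give $\Lambda=\emptyset$.

If $J=\infty$, then by Lemma 9 and independence, every rational interval almost surely contains full cells for infinitely many $k$. The open sets $\bigcup_{k\ge n}\{M_k>y_k\}$ are therefore dense. Baire's theorem gives (a).

If $J_g<\infty$, sum $g(y_k^{-2})$ over all $k$ and all level-$k$ cells that meet $\{t\in[0,1]:M_k(t)>y_k\}$. By (9) this sum has finite mean. Every tail of this family of cells covers $\Lambda$, so $\mathcal H^g(\Lambda)=0$.

If $J_g=\infty$, put $r_k=y_k^{-2}/2$ and fix $t\in(0,1)$. For large $k$, Lemma 9 shows that $[t-g(r_k),t+g(r_k)]$ contains a full cell with probability at least $cg(y_k^{-2})y_k^2m_k$. So this happens infinitely often, almost surely. By Fubini's theorem, the full cells almost surely satisfy the hypothesis of the mass transference principle. This proves (c).

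### Part (b): covering

Let $A_n=\{t\in[0,1]:M_k(t)\le y_k\text{ for all }k\ge n\}$. These compact sets increase to $[0,1]\setminus\Lambda$. Fix $n$ so large that §3 applies and $C_0y_k^{-2}\le\frac14$ for all $k\ge n$. Constants may now depend on $n$ and $\nu$. Put
$$D(t)=\Big(\sum_{k=n}^N(M_k(t)-y_k)_+^2\Big)^{1/2},\qquad V(r)=\exp\Big(1-\sum_{k\ge n}m_k(1-ry_k-C_0y_k^{-2})_+\Big).$$
The process $D$ vanishes on $A_n$. As a function of $(M_n,\dots,M_N)$, it is $C^1$ with unit gradient wherever it is positive.

By (8), and since $\int_0^\infty2w^2e^{-w^2}dw<1$,
$$E\big[1-e^{-(M_k(0)-y_k)_+^2/r^2}\big]=\int_0^\infty2we^{-w^2}P(M_k(0)>y_k+rw)\,dw\ge m_k(1-ry_k-C_0y_k^{-2})_+.$$
The sum defining $V(r)$ has finitely many nonzero terms. So, for each $r>0$ and all large $N$, independence gives
$$P(D(0)\le r)\le e\,Ee^{-D(0)^2/r^2}\le V(r).$$
Lemma 8 with $f=\psi(D/r)$ now yields
$$P(A_n\cap I\ne\emptyset)\le CV(r)\qquad\text{for every interval }I\text{ of length }r^2.\tag{11}$$

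Next take $f=\sum_{j=0}^Lc_j\psi(2^jD)$, where $c_j\ge0$ and $\sum c_j=1$. Then $f=1$ wherever $D=0$. The gradients of the summands are nonzero on disjoint sets. Using this for $|\nabla f|^2$, and Cauchy–Schwarz for $f^2$, we get
$$f^2+|\nabla f|^2\le C\sum_j4^jc_j^2\,1_{\{D\le2^{-j}\}}.$$
Choose $c_j$ proportional to $4^{-j}/V(2^{-j})$. Lemma 8 gives
$$P(A_n\neq\emptyset)\le C\Big(\sum_{j=0}^L\frac{4^{-j}}{V(2^{-j})}\Big)^{-1}\qquad\text{for every }L.$$

Suppose that $P(A_n\ne\emptyset)>0$. Then $\sum_j4^{-j}/V(2^{-j})<\infty$. Since $C_0y_k^{-2}\le\frac14$, we have $V(r)\le Ce^{-G(2r)/2}$. Hence $G(r)=O(\log(2/r))$ on $(0,1]$, and integrating gives $\sum m_k/y_k<\infty$. This improves the bound on $V$ to
$$V(r)\le Ce^{-G(r)}.\tag{12}$$
So $\sum_j4^{-j}e^{G(2^{-j})}<\infty$, which means $K<\infty$. Therefore $K=\infty$ implies $\Lambda=[0,1]$ almost surely.

### Part (b): non-covering and dimension

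Assume $K<\infty$. Then $\gamma\le1$, and $\sum m_k/y_k<\infty$ by (10). In particular (12) holds.

Cover $[0,1]$ by $\lceil r^{-2}\rceil$ intervals of length $r^2$. By (11) and (12), the expected number that meet $A_n$ is at most $Cr^{-2}e^{-G(r)}$. Let $r\to0$ along a sequence realising $\gamma$. Fatou's lemma gives $\dim_{\mathcal H}A_n\le1-\gamma$ almost surely.

For the converse, let $p_k=P(M_k(0)>y_k)$ and $q_k(s)=P(M_k(0)>y_k,M_k(s)>y_k)$. Define
$$\zeta_N(t)=\prod_{k=n}^N\frac{1_{\{M_k(t)\le y_k\}}}{1-p_k},$$
which has mean 1. By Lemma 7, together with $p_k=O(1/y_k)$ and $\sum m_k/y_k<\infty$,
$$E\zeta_N(0)\zeta_N(s)\le\exp\sum_{k\ge n}\frac{q_k(s)}{(1-p_k)^2}\le C\exp\sum_k2m_k\bar\Phi(y_k\sqrt s/2).$$

Let $\pi(da)=\frac14a^2\varphi(a/2)\,da$, a probability measure on $(0,\infty)$. Differentiating twice verifies that
$$2\bar\Phi(x/2)=\int(1-x/a)_+\,\pi(da)\qquad(x\ge0).$$
Jensen's inequality therefore gives $E\zeta_N(0)\zeta_N(s)\le C\int e^{G(\sqrt s/a)}\pi(da)$. For $0\le\theta<1$, substitute $s=a^2r^2$ and use $G(r)\le G(1)$ for $r\ge1$. This gives
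$$E\int_0^1\!\!\int_0^1\frac{\zeta_N(s)\zeta_N(t)}{|s-t|^\theta}\,ds\,dt\le C_\theta\Big(1+\int_0^1r^{1-2\theta}e^{G(r)}dr\Big).$$
The right side is finite if $\theta=0$ or $0<\theta<1-\gamma$.

Fix such a $\theta$. By the Paley–Zygmund and Markov inequalities, with probability bounded below uniformly in $N$, the measure $\zeta_N(t)\,dt$ has mass at least $\frac12$ and $\theta$-energy at most a fixed constant. With positive probability this happens for infinitely many $N$. A weak subsequential limit is then a nonzero measure on $A_n$ with finite $\theta$-energy.

So with positive probability, $[0,1]\setminus\Lambda$ is nonempty and has dimension at least $\theta$. This is a tail event of the independent sequence $(M_k)$, so it has probability one. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### The main case

Assume first that
$$1.2\sqrt{\log u}\le h(u)\le2\sqrt{\log u}\qquad\text{for all large }u.\tag{13}$$
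Divide a half-line into consecutive intervals $I_k=[u_k,u_{k+1}]$. Each consists of an initial *gap* of length $(\log k)^2$, followed by a *core* of length $\ell_k=(\log k)^5$. Then $\log u_k\sim\log k$. Only large $k$ matter below. Put
$$y_k^+=\sup_{I_k}h+(\log k)^{-2},\qquad y_k^-=\inf_{I_k}h-(\log k)^{-2}.$$
Both are of order $\sqrt{\log k}$, so §3 applies to both gaps and cores.

**Comparing the sets.** Use the coupling of Theorem 3. Let $O_k$ be independent standard stationary OU processes, independent of everything else. For $u\in I_k$ define
$$Z_k(t,u)=Z(t,u)+e^{-(u-u_k)/2}\big(O_k(t)-Z(t,u_k)\big).$$
The field $Z_k$ has the law of $Z$ on $[0,1]\times I_k$. It depends only on $O_k$ and the increments of $x\mapsto U_x$ over $[e^{u_k},e^{u_{k+1}}]$. So the $Z_k$ are independent.

By (1), $\|O_k\|+\|Z(\cdot,u_k)\|=O(\sqrt{\log k})$ a.s. Hence $|Z_k-Z|=O(1/k)$ uniformly on the core.

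Let $M_k(t)$ be the maximum of $Z_k(t,\cdot)$ over the core. Let $\Lambda^\pm$, $\nu^\pm$ and $m_k^\pm$ be as in Proposition 10, for the levels $y_k^\pm$. Let $\Gamma$ be the set of $t\in[0,1]$ for which $Z(t,\cdot)$ exceeds $y_k^-$ in the $k$th gap for infinitely many $k$.

By (13), Theorem 3 applies at each of the exceedances in question. Its error, divided by $\sqrt n$, is $O(k^{-\varepsilon})$ when $\log n\in I_k$. By (3), rounding $e^u$ to an integer costs less than this. All errors are $o((\log k)^{-2})$, so almost surely
$$\Lambda^+\subset\Lambda_H\subset\Lambda^-\cup\Gamma.\tag{14}$$

**Comparing the integrals.** Call $k$ *rough* if $h$ oscillates by more than $(\log k)^{-2}$ on $I_k$. The function $h$ is the product of $H(e^u)$ and a bounded monotone function, so its total variation on $[0,u]$ is $O(\sqrt{\log u})$. Hence there are $O((\log N)^3)$ rough indices $k\le N$.

By (13), block $k$ contributes $O(k^{-1/2})$ to $\int(1+y^2)\,d\nu$, for each of $\nu=\nu_H,\nu^+,\nu^-$. So the rough blocks contribute a finite total, and they affect neither the tests nor $\gamma$.

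If $k$ is not rough, then for $y=y_k^\pm$ and $u\in I_k$,
$$h(u)=y+O(y^{-4}),\qquad\mu(h(u))=\mu(y)(1+O(y^{-3})),\qquad|I_k|=\ell_k(1+O(y^{-6})).$$
Thus each of $J$, $J_g$ and $\int y^{-1}d\nu$ is finite for all three measures or for none.

If $\int y^{-1}d\nu_H=\infty$, then all the tests diverge by (10). Proposition 10 gives $\Lambda^+=[0,1]$, so $\Lambda_H=[0,1]$ and the theorem holds.

If $\int y^{-1}d\nu_H<\infty$, the three functions $G$ differ by bounded amounts on $(0,1]$. So they have the same $\gamma$, and $K$ is finite for all or for none. Moreover, by (9), the probabilities of an exceedance in the gaps have sum at most
$$C\sum_k(y_k^-)^2(\log k)^2\mu(y_k^-)\le C\sum_k m_k^-(y_k^-)^{-4}<\infty.$$
Hence $\Gamma=\emptyset$ a.s. The theorem follows from (14) and Proposition 10.

### Removing (13)

Write $H_c=c\,\sigma\sqrt{L_2}$, which is nondecreasing. The main case gives $\Lambda_{H_2}=\emptyset$ a.s., so $\Lambda_{H\wedge H_2}=\Lambda_H$. Replacing $H$ by $H\wedge H_2$ changes $\nu_H$ only by measures with finite $\int(1+y^2)\,d\nu$. We may therefore assume $H\le H_2$.

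If (13) still fails, there are $w_j\to\infty$ with $h(w_j)<1.2\sqrt{\log w_j}$. Let $\tilde H=H\vee H_{1.2}$, which satisfies (13). By monotonicity and $\sigma\to1$, both $h$ and $\tilde h$ lie between $H(1)$ and $1.3\sqrt{\log w_j}$ on $[w_j/2,w_j]$, for large $j$. Since $1.3^2/2<1$, we get $\int y^{-1}d\nu=\infty$ for both $\nu_H$ and $\nu_{\tilde H}$.

So all the tests for $H$ diverge, and $\Lambda_H\supset\Lambda_{\tilde H}=[0,1]$ a.s. This proves Theorem 1. ∎

### Proof of Corollary 2

Take $H$ with $H^2/\sigma^2=2L_2+3L_3+b+a/L_3$ for large arguments. Put $\vartheta=e^{-b/2}/\sqrt{4\pi}$ and $v=\log u$. Then
$$\mu(h(u))\,du=\vartheta\Big(1-\frac a{2\log v}+O\big((\log v)^{-2}\big)\Big)\frac{dv}v,\qquad h^2\sim2v.$$
Therefore, as $r\to0$,
$$G(r)=2\vartheta\log(1/r)-\tfrac12a\vartheta\log\log(1/r)+O(1).$$

For $a=0$ we have $\gamma=\vartheta$, and $K=\infty$ exactly when $b\le-\log(4\pi)$. For every $a$,
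$$\{R<b\}\subset[0,1]\setminus\Lambda_H\subset\{R\le b\}.$$
Apply Theorem 1(b) with $a=0$ and all rational $b$. This gives $\inf R=-\log(4\pi)$ and, by monotonicity in $b$, the dimension formula. For $b=-\log(4\pi)$ and $a=4$ we have $K<\infty$, so the infimum is attained. ∎

## 6. Proof of Theorem 4

Let $x=z\sqrt n$ and $\kappa(\lambda)=\log Ee^{\lambda X}$. Choose $\lambda$ with $n\kappa'(\lambda)=x$, so that $\lambda\sim z/\sqrt n\to0$. Put
$$V_s=\lambda\big(S_n(s/z^2)-x\big),\qquad\Xi=Ee^{V_0},\qquad dQ=\Xi^{-1}e^{V_0}dP,\qquad p=P(V_0\ge0).$$
We must show that $P(\sup_{[0,z^2]}V\ge0)\sim z^2p$. Throughout, $t$ stands for $s/z^2$.

Under $Q$, the variable $V_0$ is a centred i.i.d. sum with variance $\sim z^2$. The Berry–Esseen error is $O(n^{-1/2})=o(1/z)$. Hence, for each bounded interval $I$,
$$z\sqrt{2\pi}\,Q(V_0\in I)\to|I|,\qquad\sup_vQ(V_0\in[v,v+1])\le C/z.\tag{15}$$
In particular, $p=\Xi E_Q[e^{-V_0};V_0\ge0]\sim\Xi/(z\sqrt{2\pi})$.

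**Step 1: bounded time sets.** Let $B_s=\sqrt2\,\beta_s-s$, where $\beta$ is a standard Brownian motion. Fix $L>0$ and a compact set $A\subset[0,L]$ containing 0. We claim that
$$P\big(\sup_AV\ge0\big)\sim p\,\mathcal P(A),\qquad\text{where }\mathcal P(A)=Ee^{\sup_AB}.\tag{16}$$

Put $\eta_i(s)=\lambda(e^tX_i(t)-X_i(0))$ and $N_s=\sum_{i\le n}\eta_i(s)$. Then
$$e^tV_s=V_0+W_s,\qquad W_s=N_s-(e^t-1)\lambda x\le N_s,$$
and $(e^t-1)\lambda x\to s$ uniformly on $[0,L]$. Thus
$$P\big(\sup_AV\ge0\big)=\Xi\,E_Q\big[e^{-V_0};\ \sup_AW\ge-V_0\big].\tag{17}$$

Given $\mathbf X=(X_i(0))_{i\le n}$, the $\eta_i$ are independent martingales, with the same conditional law under $P$ and $Q$. With probability $e^{-t}$ we have $X_i(t)=X_i(0)$, and otherwise $X_i(t)$ is a fresh copy of $X$. So, for $s\le L$ and large $n$,
$$E[\eta_i^2\mid\mathbf X]=\lambda^2(e^t-1)(X_i(0)^2+e^t),\qquad E[|\eta_i|^3e^{2|\eta_i|}\mid\mathbf X]\le\frac{C\lambda}ne^{a|X_i(0)|/4}.$$
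Consequently $E[e^{\pm2\eta_i}\mid\mathbf X]\le1+Cn^{-1}e^{a|X_i(0)|/4}$. In this step, constants may depend on $L$.

Let $\mathcal G$ be the event that
$$\Big|\frac1n\sum_iX_i(0)^2-1\Big|\le\sqrt\lambda\qquad\text{and}\qquad\frac1n\sum_ie^{a|X_i(0)|/4}\le C_1,$$
where $C_1$ is a large constant. Since $E_QX_i(0)^2=1+O(\lambda)$, Chebyshev's inequality gives $Q(\mathcal G^c)\le C/(n\lambda)=o(z^{-2})$. The preceding moment bounds and Doob's inequality give
$$E_Qe^{2\sup_{[0,L]}|N|}\le C,\qquad E\big[e^{2\sup_{[0,L]}|N|}\mid\mathbf X\big]\le C\ \text{ on }\mathcal G.\tag{18}$$
On the event in (17) we have $e^{-V_0}\le e^{\sup|N|}$. By Cauchy–Schwarz, $\mathcal G^c$ contributes $o(1/z)$ to the expectation in (17).

Along any sequence of initial configurations in $\mathcal G$, Lyapunov's theorem shows that the finite-dimensional distributions of $N$ converge to those of $\sqrt2\beta$. By (18), moments converge too. Doob's inequality then gives
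$$\limsup_nP\Big(\sup_{s\le s'\le s+\delta}|N_{s'}-N_s|>\epsilon\ \Big|\ \mathbf X\Big)\le12\delta^2/\epsilon^4.$$
Summing over a grid of mesh $\delta$ gives tightness. So the conditional law of $\sup_AW$ converges weakly to that of $\sup_AB$, uniformly on $\mathcal G$.

By (18) we also have $P(\sup_AW\ge-V_0\mid\mathbf X)\le C\min(1,e^{2V_0})$ on $\mathcal G$. Together with the second part of (15), this controls the contribution of large $|V_0|$. By the first part of (15), $z\sqrt{2\pi}$ times the expectation in (17) tends to
$$\int_{\mathbb R}e^{-v}P\big(\sup_AB\ge-v\big)\,dv=\mathcal P(A).$$
This proves (16).

**Step 2: the upper bound.** Changing measure by the martingale $e^{B_s}$ gives, for $v>0$,
$$e^vP\big(\sup_{[0,L]}B\ge v\big)=P\big(\sup_{s\le L}(\sqrt2\beta_s+s)\ge v\big).$$
Hence $\mathcal P([0,L])=1+E\sup_{s\le L}(\sqrt2\beta_s+s)\sim L$ as $L\to\infty$. Cover $[0,z^2]$ by $\lceil z^2/L\rceil$ intervals of length $L$, and use stationarity and (16). Letting $n\to\infty$ and then $L\to\infty$ gives the upper bound.

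**Step 3: the lower bound.** For $0\le s\le z^2$, put $\bar V=(V_0+V_s)/2$. Since $2\kappa(\lambda/2)-\kappa(\lambda)\sim-\lambda^2/4$,
$$Ee^{\bar V}=\Xi\big(e^{-t}+(1-e^{-t})e^{2\kappa(\lambda/2)-\kappa(\lambda)}\big)^n\le\Xi e^{-cs}.$$
Under the law tilted by $e^{\bar V}$, the variables $(X_i(0)+X_i(t))/2$ are i.i.d. Their variances are bounded below and their third absolute moments are bounded above, uniformly in $t$. By Berry–Esseen, under this law $\bar V$ lies in any unit interval with probability at most $C/z$. Therefore
$$P(V_0\ge0,\ V_s\ge0)\le P(\bar V\ge0)\le Cpe^{-cs}.\tag{19}$$

Let $L$ be a multiple of $\delta>0$, and let $A=\delta\mathbb Z\cap[0,L)$. Apply Bonferroni's inequality to the events $\{\sup_{A+jL}V\ge0\}$, $0\le j<\lfloor z^2/L\rfloor$. By (16) and (19),
$$\liminf_n\frac{P(\sup_{[0,z^2]}V\ge0)}{z^2p}\ge\frac{\mathcal P(A)-C\sum_{j\ge1}je^{-cj\delta}}L,$$
where $c$ and $C$ do not depend on $L$. For $\epsilon>0$, the strong Markov property at the first-passage times of $B$ gives
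$$\mathcal P(A)\ge e^{-\epsilon}\,P\big(\inf_{[0,\delta]}B\ge-\epsilon\big)\,\mathcal P([0,L-\delta]).$$
Let $L\to\infty$, then $\delta\to0$, then $\epsilon\to0$. The lower bound tends to 1. ∎
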